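\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fabs}{f_{ab\sigma}}
\newcommand{\fp}{\overline{y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Predictable dynamics in congestion games]{Predictable dynamics in congestion games:\\ exactly when memory loss prevents observable chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider agents who learn in a two-resource congestion game by Experience-Weighted Attraction, with intensity of choice $a$, discount factor $\sigma\in(0,1)$ and equilibrium split $b$. Bielawski, Chotibut, Falniowski, Misiurewicz and Piliouras proved that for large $a$ play settles on an orbit of period $2$ if $b\in(\frac{1-\sigma}{2-\sigma},\frac1{2-\sigma})$, and is Li-Yorke chaotic if $b$ lies outside the closure of this interval. We decide, for every $\sigma$ and $b$, whether chaos remains observable as $a\to\infty$.

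There is an explicit set $K$, of Hausdorff dimension zero, with the following property. If $b\notin K$, then for all large $a$ a single periodic orbit attracts almost every initial state. Our bound on $a$ is explicit and essentially sharp. If $b\in K$, then the system has an absolutely continuous invariant measure with positive Lyapunov exponent for a positive measure set of arbitrarily large $a$. We also find the limit of the topological entropy for every $b$, and show that the two threshold games are chaotic.
\end{abstract}

\maketitle

\section{Introduction}

A nonatomic congestion game has a convex potential and an essentially unique equilibrium, but agents who react strongly to costs need not find it. For two resources with linear costs, the version of Experience-Weighted Attraction (EWA) introduced in \cite{GF} amounts to iterating the map
\begin{equation}\label{eq:f}
\fabs(x)=\frac{x^{1-\sigma}}{x^{1-\sigma}+(1-x)^{1-\sigma}\exp(a(x-b))},\qquad x\in[0,1].
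\end{equation}
The main theorem of Bielawski, Chotibut, Falniowski, Misiurewicz and Piliouras \cite{BCFMP} describes this map for large $a$. If $\frac{1-\sigma}{2-\sigma}<b<\frac1{2-\sigma}$, an orbit of period $2$ attracts all but countably many trajectories. If $b<\frac{1-\sigma}{2-\sigma}$ or $b>\frac1{2-\sigma}$, the map is Li-Yorke chaotic and its topological entropy is at least $\log\frac{1+\sqrt5}2$.

Li-Yorke chaos may live on a set of measure zero. So what does a typical population do in the chaotic regime? What happens at the two thresholds? And how large is the entropy really?

{\bf Our results.} Fix $\sigma\in(0,1)$. To every fraction $p/q\in(0,1)$, always taken in lowest terms, we attach an explicit open interval $B_{p/q}$ of values of $b$, called a \emph{plateau}. The interval of \cite{BCFMP} is $B_{1/2}$. The plateaus are disjoint, and their complement $K$ in $(0,1)$ has Hausdorff dimension zero. We prove the following dichotomy.
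\begin{itemize}
\item If $b\in B_{p/q}$, then for all large $a$ an orbit of period $q$ attracts almost every initial state (Theorem~\ref{thm:periodic}).
\item If $b\in K$, then in every half-line there is a positive measure set of $a$ for which a positive measure set of initial states behaves chaotically. If $b$ is an endpoint of a plateau, almost every initial state does (Theorem~\ref{thm:chaos}).
\end{itemize}
Thus any amount of memory loss makes almost every game predictable at large intensity of choice, and we know exactly which games are exceptional. Our condition on $a$ is optimal up to an additive constant (Theorem~\ref{thm:sharp}). For a given $a$ it fails only on a set of games of measure $O((\log a)^3/a)$ (Corollary~\ref{cor:measure}).

We then compute the entropy (Theorem~\ref{thm:entropy}). On $B_{p/q}$ it is eventually equal to $\log\beta_q$, where $\beta_q$ is the positive root of
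\begin{equation}\label{eq:beta}
\beta^{-1}+\beta^{-2}+\dots+\beta^{-(q-1)}=1 .
\end{equation}
Here $\beta_2=1$, $\beta_3=\frac{1+\sqrt5}2$, and $\beta_q$ increases to $2$. The same value occurs at the endpoints of $B_{p/q}$ when $q\ge3$. At the two thresholds of \cite{BCFMP} the entropy tends to $\frac12\log2$, and for all remaining $b$ it tends to $\log 2$.

\section{Related literature}

{\bf Chaos in congestion games.} Li-Yorke chaos for $\sigma=0$ was proved in \cite{CFMP}, and natural invariant measures for that case are studied in \cite{Nat}. Apart from \cite{BCFMP}, the closest work is \cite{Rot}. It shows that if $\sigma=0$ and $b=p/q$, then for large $a$ an orbit of period $q$ attracts almost every point. Our proof of Theorem~\ref{thm:periodic} follows the same plan: compare with a piecewise affine map, capture both critical points, and use the negative Schwarzian derivative. The result of \cite{Rot} concerns countably many games without memory loss. We treat all games and all $\sigma\in(0,1)$.

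{\bf Contracted rotations.} As $a\to\infty$ our map degenerates, in suitable coordinates, to a contracted rotation. Such maps go back to Nagumo and Sato \cite{NS}; see also \cite{Hata,BC}. The plateaus are the steps of their devil's staircase. The formulas in Section~\ref{s:plateaus} are known, and so is the fact that $K$ has dimension zero \cite{LN,JO}. We include the short proofs. For finite $a$ the map is equivalent to the neuron model of Aihara, Takabe and Toyoda \cite{ATT}, who observed periodic and chaotic responses numerically. Unstable orbits that appear when a jump is bridged by a vertical segment are studied in \cite{JW}.

{\bf Observable chaos.} We obtain invariant densities from Jakobson's theorem \cite{Jak,TTY,GS}. To apply it we rescale near a homoclinic critical orbit. This device is classical; see Mora and Viana \cite{MV}, and McMullen \cite{McM} for complex families without a transversality assumption. Our task is to show that such orbits occur, at arbitrarily large $a$, for every $b\in K$.

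\section{Model}

\subsection{Learning in congestion games with EWA}
A population of mass $N$ chooses between two resources. If a fraction $x$ uses the first one, the costs are $(1-b)Nx$ and $bN(1-x)$, so $x=b\in(0,1)$ is the Nash equilibrium. Agents add up the past costs of each resource, discounting by $1-\sigma$ per step, and choose by a logit rule. With $a>0$ equal to $N$ times the logit parameter, the state evolves by $x_{n+1}=\fabs(x_n)$; see \cite{BCFMP}. Throughout, $\sigma\in(0,1)$ and $\lambda=1-\sigma$.

\subsection{Attracting orbits and chaos}
The words ``almost every'' refer to Lebesgue measure, and $h$ denotes topological entropy. A periodic orbit is \emph{repelling} if its multiplier has modulus greater than $1$.

\begin{definition}
An interval map $g$ is \emph{predictable} if one attracting periodic orbit attracts almost every trajectory. It is \emph{observably chaotic} if it has an ergodic absolutely continuous invariant probability measure $\nu$ with $\int\log|g'|\,d\nu>0$. It is \emph{globally chaotic} if, in addition, almost every trajectory is asymptotically distributed according to $\nu$.
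\end{definition}

By Birkhoff's theorem, an observably chaotic map has a positive measure set of trajectories with distribution $\nu$ and positive Lyapunov exponent. In particular it is not predictable.

A \emph{chain of length $n$} for $g$ is a family of compact intervals $A_0,\dots,A_{n-1}$ with disjoint interiors, such that $g(A_j)\supset A_{j-1}$ for $j\ge1$ and $g(A_0)$ contains all of them. We call a real-analytic unimodal self-map $g$ of a compact interval \emph{S-unimodal} if its Schwarzian derivative is negative, its critical point $c$ is nondegenerate, and every trajectory enters the interval bounded by $g(c)$ and $g^2(c)$. It is \emph{Collet--Eckmann} if $|(g^n)'(g(c))|$ grows exponentially.

We use the following known results. In (F1), $g$ is a continuous piecewise monotone self-map of a compact interval. In (F2) and (F3) it is also real-analytic, with negative Schwarzian derivative and nondegenerate critical points.
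\begin{enumerate}[(F1)]
\item We have $h(g)=\max\{0,\lim\frac1n\log\Var g^n\}$ \cite{MS}. A chain of length $n$ forces $h(g)\ge\log\beta_{n+1}$, and an odd period greater than $1$ forces $h(g)>\frac12\log 2$ \cite{BGMY}. Positive entropy implies Li-Yorke chaos \cite{Ru}.
\item (Singer, Ma\~n\'e; see \cite[Chapters II, III]{dMvS}.) Every non-repelling periodic orbit attracts a critical point or an endpoint of the interval. If an open set contains the critical points and meets every non-repelling periodic orbit, then almost every trajectory enters it.
\item (No wandering intervals; \cite[Chapter IV]{dMvS}.) If the images $g^n(W)$, $n\ge0$, of a nondegenerate interval $W$ are pairwise disjoint, then the trajectories of points of $W$ converge to a periodic orbit.
\item (Jakobson's theorem; \cite{TTY,GS}.) Let $Q_\theta$ be a real-analytic family of S-unimodal maps with critical point $0$ and a repelling fixed point $P_\theta$. If $\theta\mapsto Q_\theta^m(0)-P_\theta$ has a simple zero, then every neighborhood of this zero contains a positive measure set of Collet--Eckmann parameters.
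\item (\cite{Ke}, \cite[Chapter V]{dMvS}.) A Collet--Eckmann S-unimodal map is globally chaotic.
\end{enumerate}

\section{Results}

\subsection{The conjugate map and its limit}
Put $s(y)=1/(1+e^{ay})$. As in \cite{BCFMP}, we have $\fabs\circ s=s\circ F$, where
\[
F(y)=\lambda y+s(y)-b,\qquad F'=\lambda-as(1-s).
\]
We therefore work with $F$ on $\R$. Replacing $b$ by $1-b$ conjugates $F$ by $y\mapsto-y$. The function $F(y)-y$ is strictly decreasing and has a unique zero $\fp$.

For $a\le4\lambda$ the map $F$ is increasing. For $a>4\lambda$ its Schwarzian derivative is negative \cite{BCFMP}, and it has two nondegenerate critical points $\pm c$, given by $e^{ac}+2+e^{-ac}=a/\lambda$. We have $F'<0$ on $(-c,c)$ and $0<F'<\lambda$ off $[-c,c]$. Moreover $ac<\log(a/\lambda)$ and, as $a\to\infty$,
\begin{equation}\label{eq:c}
ac=\log(a/\lambda)+o(1),\qquad a\,s(c+v/a)\to\lambda e^{-v}\ \text{ locally uniformly in }v.
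\end{equation}

The limit of $F$ is the contracted rotation $G(y)=\lambda y+\one_{y<0}-b$. Indeed,
\begin{equation}\label{eq:FG}
|F(y)-G(y)|\le e^{-a|y|}.
\end{equation}
Since $F(c)\to-b$ and $F(-c)\to1-b$, for large $a$ we have
\begin{equation}\label{eq:big}
F(c)<-c,\qquad F(-c)>c .
\end{equation}
Note that \eqref{eq:big} implies $|\fp|<c$.

\begin{lemma}\label{l:core}
Let $a>4\lambda$ and $|\fp|<c$. Then $J=[F(c),F(-c)]$ is invariant, every trajectory enters $J$, and every point has at most two preimages in $J$. If \eqref{eq:big} holds, then $W=[F^2(-c),F^2(c)]$ is a nondegenerate interval.
\end{lemma}

\begin{proof}
We have $F(y)\le F(-c)$ for $y\le c$, and $F(y)<y$ for $y>c$. Together with the symmetric statement this gives
\[
\min\{y,F(c)\}\le F(y)\le\max\{y,F(-c)\}.
\]
So $J$ is invariant, and a trajectory that never enters $J$ stays on one side of it. Such a trajectory would be monotone and converge to $\fp$. This is impossible, because $\fp$ is interior to $J$.

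If $y_1<y_2<y_3$ have the same image, then $y_1\le-c$ and $y_3\ge c$. Hence
\[
y_3-y_1\ge\lambda(y_3-y_1)=s(y_1)-s(y_3)\ge s(-c)-s(c)=|J|+2\lambda c,
\]
so these points cannot all lie in $J$. Finally, under \eqref{eq:big},
\[
F^2(c)-F^2(-c)=s(F(c))-s(F(-c))-\lambda|J|>s(-c)-s(c)-|J|>0.\qedhere
\]
\end{proof}

In this situation $h(\fabs)=h(F|_J)$, since all invariant measures of $\fabs$ are carried by $s(J)\cup\{0,1\}$.

\subsection{Plateaus}\label{s:plateaus}
For $\rho\in(0,1)$ define
\[
b^+(\rho)=\sigma^2\sum_{j\ge2}\lambda^{j-2}\lfloor j\rho\rfloor,\qquad
b^-(\rho)=\sigma^2\sum_{j\ge2}\lambda^{j-2}\big(\lceil j\rho\rceil-1\big),
\]
and put
\[
B_{p/q}=\big(b^-(p/q),\,b^+(p/q)\big),\qquad K=(0,1)\setminus\bigcup_{p/q}B_{p/q}.
\]
For instance,
\[
B_{1/2}=\Big(\frac{1-\sigma}{2-\sigma},\frac1{2-\sigma}\Big),\qquad
B_{1/3}=\Big(\frac{\lambda^2}{1+\lambda+\lambda^2},\frac{\lambda}{1+\lambda+\lambda^2}\Big).
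\]
We have $b^-(\rho)=1-b^+(1-\rho)$. By the symmetry of $F$, it will suffice to study right endpoints of plateaus.

Given $p/q$, the index $k$ ranges over $-p\le k<q-p$, and $k'$ is the index congruent to $k-p$ modulo $q$. We write $\ell=\sigma\lambda^{q-2}/(1-\lambda^q)$.

\begin{lemma}\label{l:G}
\begin{enumerate}[\rm(i)]
\item The plateaus are disjoint and $|B_{p/q}|=\sigma\ell$. The set $K$ consists of their endpoints and of the points $b^+(\rho)$ with $\rho$ irrational. It has Hausdorff dimension zero.
\item If $b^-(p/q)<b\le b^+(p/q)$, there are points $z_k$ such that $G(z_k)=z_{k'}$, $z_k-z_{k-1}\ge\ell$, and
\[
z_0=\big(b^+(p/q)-b\big)/\sigma\ge0,\qquad z_{-1}=z_0-\ell<0 .
\]
\item Let $b=b^+(\rho)$ with $\rho$ irrational. Put $\Gamma_2=[G(1-b),G(-b)]$ and $\Gamma_{n+1}=G(\Gamma_n)$. Then each $\Gamma_n$ is a compact interval that does not contain $0$, and the set of $n$ with $\Gamma_n\subset(-\infty,0)$ has density $\rho$. Moreover, $0$ has an infinite backward $G$-orbit of distinct points of $(-b,1-b)$.
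\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $b^+$ is a sum of jumps, one of size $\sigma^2\sum_{q\mid j}\lambda^{j-2}=\sigma\ell$ at each $p/q$. It is right-continuous, its left limit is $b^-$, and the jumps add up to $\sigma^2\sum_{j\ge2}(j-1)\lambda^{j-2}=1$. This gives the first two assertions. Removing the plateaus with $q\le n$ leaves at most $n^2$ intervals, of total length $O(n\lambda^n)$. So $K$ has dimension zero.

For (ii) and (iii), let $R(\omega)=\omega+\one_{\omega<0}-\rho$ be the rotation of $[-\rho,1-\rho)$, and let
\[
Y(\omega)=\sigma\sum_{j\ge2}\lambda^{j-2}\lfloor\omega+j\rho\rfloor-\frac b\sigma .
\]
This function is nondecreasing, $\sigma Y(0)=b^+(\rho)-b$ and $\sigma Y(0-)=b^-(\rho)-b$. From $Y(\omega+1)=Y(\omega)+1$ and $Y(\omega-\rho)=\lambda Y(\omega)+\sigma\lfloor\omega+\rho\rfloor-b$ we get
\begin{equation}\label{eq:Y}
Y(R\omega)=\lambda Y(\omega)+\one_{\omega<0}-b\qquad(-\rho\le\omega<1-\rho).
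\end{equation}

(ii) Take $\rho=p/q$ and $z_k=Y(k/q)$. The function $Y$ is constant on each $[k/q,(k+1)/q)$. For $k>-p$ its jump at $k/q$ is $\sigma\lambda^{j-2}/(1-\lambda^q)$, where $2\le j\le q$ and $q\mid k+jp$. This jump is at least $\ell$, with equality for $k=0$. Thus $z_k<0$ exactly when $k<0$, and \eqref{eq:Y} gives $G(z_k)=z_{k'}$.

(iii) Now $Y$ is strictly increasing and $Y(0-)=Y(0)=0$. By \eqref{eq:Y}, $Y\circ R=G\circ Y$, and $Y$ maps $(-\rho,1-\rho)$ into $(-b,1-b)$. The points $Y(R^{-j}0)$ form the required backward orbit.

Put $\omega_n=R^n0$. For $n\ge2$ the jump of $Y$ at $\omega_n$ is $\sigma\lambda^{n-2}$. Since $Y(\omega_2)=G(-b)$ and $|\Gamma_2|=\sigma$, induction gives $\Gamma_n=[Y(\omega_n-),Y(\omega_n)]$. This interval lies strictly on the same side of $0$ as $\omega_n$, and the set of $n$ with $\omega_n<0$ has density $\rho$.
\end{proof}

\subsection{Long-term behavior inside the plateaus}
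For $b\in B_{p/q}$ put
\[
d=d(b)=\dist(b,K)/\sigma=\min\{z_0,-z_{-1}\}.
\]

\begin{theorem}\label{thm:periodic}
Let $b\in B_{p/q}$ and $a>4$, and assume that
\begin{equation}\label{eq:hyp}
a\,d\ \ge\ 1+\log\frac{a}{\sigma(1-\sigma)} .
\end{equation}
Then $\fabs$ has an attracting orbit of period $q$ that attracts almost every trajectory. It has $p$ points within $1/a$ of $1$, and $q-p$ points within $1/a$ of $0$. For fixed $\sigma$ and $b$, the set of points that are not attracted has Hausdorff dimension $\log(q-1)/(\log a+O(1))$ as $a\to\infty$.
\end{theorem}

\begin{corollary}\label{cor:measure}
Let $a>4$ and $M=\sigma a\big/\big(1+\log\frac a{\sigma(1-\sigma)}\big)\ge2$. The set of $b$ for which $\fabs$ is not predictable has measure at most $(5+\log M)^2/M$.
\end{corollary}

So nearly the whole population moves together, and it uses the first resource on $p$ days out of $q$. For fixed $\sigma$ the bound in the corollary is $O((\log a)^3/a)$. The bound also tends to zero if $\sigma\le\frac12$ varies with $a$ and $\sigma a/\log a\to\infty$.

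As an example, take $\sigma=0.25$ and $b=0.4$, for which the bifurcation diagram in \cite{BCFMP} displays chaos. Here $b\in B_{3/7}$ and $d>0.026$. For every $a\ge330$, almost all trajectories converge to an orbit of period $7$.

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
\emph{The periodic orbit.} Let $I_k=[z_k-\frac1a,z_k+\frac1a]$. These intervals are disjoint, because $\ell\ge2d>2/a$. By \eqref{eq:hyp}, every $y\in I_k$ has the sign of $z_k$ and satisfies $|y|\ge\frac1a\log\frac a{\sigma\lambda}>c$. By \eqref{eq:FG},
\[
|F(y)-z_{k'}|\le\frac\lambda a+\frac{\sigma\lambda}a<\frac1a .
\]
So $F$ contracts $I_k$ into $I_{k'}$, and there is an attracting orbit $w_k\in I_k$ with $F(w_k)=w_{k'}$. Since $|s(w_k)-\one_{k<0}|\le\sigma\lambda/a$, it is located as claimed.

\emph{Its basin.} Put $r_+=w_0-c>0$, $r_-=-c-w_{-1}>0$ and $N_k=[w_k-r_+,w_k+r_-]$. Then $N_k\subset[c,\infty)$ for $k\ge0$, and $N_k\subset(-\infty,-c]$ for $k<0$. On these half-lines $0\le F'<\lambda$. Hence $F$ contracts $N_k$ into the interior of $N_{k'}$, and all the $N_k$ lie in the basin.

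As $c\in N_0$ and $-c\in N_{-1}$, both critical points are attracted. We also obtain \eqref{eq:big} and
\begin{equation}\label{eq:return}
F^q(-c)\le-c,\qquad F^q(c)\ge c .
\end{equation}
The endpoints of $J$ are critical values. By (F2), all other periodic orbits are repelling and the basin has full measure in $J$. By Lemma~\ref{l:core} it has full measure in $\R$, since preimages of null sets under $F$ are null.

\emph{The exceptional set.} For $0\le j\le q-2$ let $A_j=[w_{k-1},w_k]$, where $k\equiv jp\pmod q$. These are the $q-1$ gaps of the orbit. The gap $A_0$ contains $[-c,c]$ and its image covers all the gaps. For $j\ge1$, $F$ maps $A_j$ diffeomorphically onto $A_{j-1}$. So the $A_j$ form a chain of length $q-1$.

Let $Z$ be the complement of the basin, and $Z_0=Z\cap[-c,c]$. The sets $J\setminus\bigcup A_j$ and $A_0\setminus(-c,c)$ are covered by the $N_k$. Therefore $Z$ is the union of the iterated preimages of $Z_0$, and has the same dimension. Moreover $Z_0=\bigcup_jg_j(Z_0)$, where $g_j\colon[-c,c]\to(-c,c)$ is the inverse branch of $F^{j+1}$ that passes through $A_j,\dots,A_0$. The images of the $g_j$ are disjoint.

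Let $a$ be large, so that $r_\pm\ge d/2$, and let $y\in g_j([-c,c])$. The trajectory of $F(y)$ meets $[-c,c]$, so $F(y)$ is not interior to any $N_k$. All $w_k$ lie in $(-b,1-b)$, and thus $F(y)\in[-b+\frac d2,1-b-\frac d2]$. Hence
\[
s(y)=F(y)+b-\lambda y\in[\tfrac d4,1-\tfrac d4],
\]
and $|F'(y)|\asymp a$. On $A_1,\dots,A_{q-2}$ we have $\lambda/2\le F'<\lambda$. So $|g_j'|\asymp1/a$. The standard bounds for $q-1$ contractions with disjoint images \cite[Chapter 9]{Fa} now give the dimension of $Z_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:measure}]
Condition \eqref{eq:hyp} says that $\dist(b,K)\ge\sigma^2/M$. Let $n=2+\lceil\sigma^{-1}\log M\rceil$, so that $\sigma n\le3+\log M$ and $\lambda^{n-2}\le1/M\le\frac12$. There are at most $n^2/2$ plateaus with $q\le n$. In them the condition fails on a set of measure at most $(\sigma n)^2/M$. The other plateaus have total length at most
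\[
2\sigma^2\sum_{q>n}(q-1)\lambda^{q-2}=2\lambda^{n-1}(\sigma n+\lambda)\le\frac{2(4+\log M)}M .
\]
The sum of these two bounds is at most $(5+\log M)^2/M$.
\end{proof}

\subsection{Long-term behavior outside the plateaus}
Next we show that neither the set of games nor the range of intensities in Theorem~\ref{thm:periodic} can be substantially enlarged.

\begin{theorem}\label{thm:chaos}
Let $b\in K$ and $a_0>0$. Then $\fabs$ is observably chaotic for a positive measure set of $a>a_0$. If $b$ is an endpoint of a plateau, it is globally chaotic for a positive measure set of $a>a_0$. For every $b\in K$ there are also values $a>a_0$ with attracting periodic orbits of arbitrarily large period.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $\sigma$ and $p/q$ there is a constant $C$ with the following property. For every sufficiently large $a$, the map $\fabs$ is globally chaotic for a positive measure set of $b\in B_{p/q}$ satisfying $a\,d(b)\ge\log a-C$.
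\end{theorem}

For $b\in K$, then, the behavior never settles as $a$ grows. Theorem~\ref{thm:sharp} shows that \eqref{eq:hyp} is optimal up to an additive constant. It applies to $B_{1/2}$ as well, so at every large intensity some games inside the period-two interval of \cite{BCFMP} are globally chaotic.

In both proofs we make a critical point land on a repelling periodic orbit, and then rescale. We need three lemmas.

\begin{lemma}\label{l:lap}
Let $a>4\lambda$ and let $H$ be an iterate of $F$. Let $D$ be a compact interval with $H(D)\supset D$ and $H'<0$ in its interior. Suppose that an endpoint $\hat c$ of $D$ is interior to $H(D)$. Then the fixed point $P\in D$ of $H$ satisfies $H'(P)<-1$, and $\hat c$ has a backward orbit in the interior of $D$ that converges to $P$.
\end{lemma}

\begin{proof}
Let $g\colon D\to D$ be the inverse branch of $H$. It is decreasing and $g(\hat c)$ is interior to $D$, so $g^2(D)$ lies in the interior of $D$. The intervals $g^{2n}(D)$ shrink to an interval $[P_1,P_2]$. Each $P_i$ is fixed by $H^2$ and is approached from outside by a backward orbit, so $(H^2)'(P_i)\ge1$.

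Suppose that $P_1<P_2$. Then $H^2$ is a diffeomorphism of $[P_1,P_2]$ onto itself. By the minimum principle for maps with negative Schwarzian derivative, $(H^2)'>1$ on $(P_1,P_2)$, which is absurd. So $g^n\to P$ and $H'(P)\le-1$. If $H'(P)=-1$, then $(H^2)''(P)=0$, and $(H^2)'''(P)$ equals the Schwarzian derivative of $H^2$ at $P$, which is negative. Then $P$ is attracting, contrary to $g^n\to P$.
\end{proof}

In the next lemma one of the parameters $a,b$ varies, and $t$ denotes its displacement from a given value.

\begin{lemma}\label{l:rescale}
Let $H_t$ be a fixed iterate of $F$, let $\hat c_t$ be one of the critical points $\pm c$, and let $P_t$ be a fixed point of $H_t$ with multiplier $\Lambda_t<-1$. Assume that:
\begin{enumerate}[\rm(i)]
\item $\hat c_0$ has a backward $H_0$-orbit that converges to $P_0$ and contains no further critical point of $H_0$;
\item $H_0^m(\hat c_0)=P_0$ and $(H_0^m)''(\hat c_0)\ne0$;
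\item $H_t^m(\hat c_t)-P_t$ does not vanish identically.
\end{enumerate}
Then every neighborhood of $0$ contains a positive measure set of $t$ for which some iterate of $H_t$ is a Collet--Eckmann S-unimodal map of an interval $V$ around $\hat c_t$. For these $t$ the map $F$ is observably chaotic. Every neighborhood of $0$ also contains parameters at which $\hat c_t$ is periodic, with arbitrarily large period.
\end{lemma}

\begin{proof}
By Koenigs' theorem there is a function $\psi_t(\xi)$, analytic in both variables, with
\[
\psi_t(0)=P_t,\qquad\psi_t'(0)=1,\qquad H_t(\psi_t(\xi))=\psi_t(\Lambda_t\xi).
\]
The last equation extends $\psi_t$ to all real $\xi$. By (i) there is $\xi_0\ne0$ with $\psi_0(\xi_0)=\hat c_0$ and $\psi_0'(\xi_0)\ne0$. Continue it analytically to $\xi_t$ with $\psi_t(\xi_t)=\hat c_t$. We use $v\mapsto\psi_t(\xi_t+v)$ as a chart near $\hat c_t$. By (ii) and (iii), for small $t$ and $v$,
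\[
H_t^m(\psi_t(\xi_t+v))=\psi_t\big(u(t)+v^2\kappa(t,v)\big),
\]
where $u$ and $\kappa$ are analytic, $\kappa(0,0)\ne0$, and $u(t)=u_0t^k+O(t^{k+1})$ with $u_0\ne0$, $k\ge1$.

In this chart $H_t^{m+n}$ is the map $v\mapsto\Lambda_t^n(u(t)+v^2\kappa(t,v))-\xi_t$. In the variable $w=\kappa(t,0)\Lambda_t^nv$ it becomes
\begin{equation}\label{eq:resc}
w\mapsto\kappa(t,0)\Lambda_t^nE_n(t)+w^2\,\frac{\kappa(t,v)}{\kappa(t,0)},\qquad E_n(t)=\Lambda_t^nu(t)-\xi_t .
\end{equation}
Let $n\to\infty$ through the integers for which $\xi_0/(u_0\Lambda_0^n)>0$, and put $\varepsilon_n=(\xi_0/(u_0\Lambda_0^n))^{1/k}$. Since $\varepsilon_n$ is exponentially small, $(\Lambda_t/\Lambda_0)^n\to1$ uniformly for complex $|t|\le2\varepsilon_n$. Therefore $E_n(\varepsilon_n\tau)\to\xi_0(\tau^k-1)$ uniformly for complex $|\tau|\le2$. In particular $\tau\mapsto E_n(\varepsilon_n\tau)$ has a real zero $\tau_n\to1$. Its derivative there tends to $k\xi_0$, and its second derivative near $1$ stays bounded. Substitute
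\[
t=\varepsilon_n\Big(\tau_n+\frac{\theta}{k\,\xi_0\,\kappa(0,0)\,\Lambda_0^n}\Big).
\]
Then the maps \eqref{eq:resc} converge to $Q_\theta(w)=w^2+\theta$ locally uniformly in $(w,\theta)\in\mathbb C^2$, and hence with all derivatives.

Let $\theta_*\approx-1.544$ be the real root of $\theta^3+2\theta^2+2\theta+2$. For $\theta$ near $\theta_*$, the map $Q_\theta$ is S-unimodal on $[-\frac85,\frac85]$ and its negative fixed point $P_\theta$ is repelling. A direct computation shows that $Q_\theta^3(0)-P_\theta$ has a simple zero at $\theta_*$. These properties persist under $C^3$-small perturbations of the family. So for large $n$, (F4) gives a positive measure set of Collet--Eckmann parameters for \eqref{eq:resc}. The corresponding values of $t$ have positive measure and are $O(\varepsilon_n)$.

For such $t$, (F5) gives an invariant density for an iterate of $F$ on the corresponding interval $V$. Averaging its images under $F$, we get an ergodic absolutely continuous $F$-invariant measure $\nu$ with positive exponent. Almost every point of $V$ is distributed according to $\nu$.

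Finally, for $\theta=0$ the point $\hat c_t$ is periodic. The periods tend to infinity with $n$, because $\hat c_0$ is not periodic.
\end{proof}

The third lemma describes the return map near the right endpoint of a plateau. Fix $p/q$ and put $H=F^q$, $\mu=\lambda^q$ and $\delta=\ell/4$.

\begin{lemma}\label{l:end}
The following holds for all large $a$, uniformly in $b=b^+(p/q)-\sigma z$ with $0\le z\le c$.
\begin{enumerate}[\rm(i)]
\item For $y\in[\mu c,\delta]$,
\begin{equation}\label{eq:H}
H(y)=\mu y+(1-\mu)z+\lambda^{q-1}s(y)+O(e^{-a\ell/3}).
\end{equation}
The only critical point of $H$ in this interval is $c$. It is a nondegenerate minimum, and $H(c)>\mu c$.
\item Suppose that $H(c)<c<H^2(c)$. Then $H$ is an S-unimodal map of $T=[H(c),\delta]$, and $H(y)<y$ on $[c,\delta]$.
\item Suppose, in addition, that an iterate of $H$ is a Collet--Eckmann S-unimodal map of an interval $V$ around $c$. Then $F$ is globally chaotic.
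\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $z_0=z$, and $|z_k|\ge\ell-z$ for $k\ne0$. For $y\in[\mu c,\delta]$ we have $s(y)=O(a^{-\mu})$. So $F(y)=z_{-p}+\lambda(y-z)+s(y)$ lies within $\ell/3$ of $z_{-p}$. By \eqref{eq:FG} and induction, the points $F(y),\dots,F^{q-1}(y)$ stay within $\ell/2$ of the corresponding $z_k$. Thus they are at distance at least $\ell/3$ from $0$. There $0<F'<\lambda$, and $F$ differs from $G$ by at most $e^{-a\ell/3}$. This gives \eqref{eq:H} and the assertion about critical points. It also gives $0<H'<\mu$ on $(c,\delta]$. As $s(c)\sim\lambda/a$, we get $H(c)>\mu c$.

(ii) From $H(c)<c$ and $H'<\mu$ we obtain $H(y)<y$ on $[c,\delta]$. By \eqref{eq:H}, $H^2(c)=O(a^{-\mu})<\delta$. So $H(T)\subset T$, and every $H$-trajectory in $T$ enters the invariant interval $T_0=[H(c),H^2(c)]$.

(iii) We first follow the other critical point. For $z=0$ we have $1-b=G(z_{-1})+\lambda\ell$. The negative $z_k$ are at most $-\ell$, so induction gives
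\begin{equation}\label{eq:other}
G^{n-1}(1-b)=G^n(z_{-1})+\lambda^n\ell\ne0\qquad(n\ge1).
\end{equation}
One of these points lies in $(0,\delta)$. As $a\to\infty$ we have $z\to0$, $H(c)\to0$ and $F(-c)-(1-b)\to0$. Hence for large $a$ the $F$-trajectory of $-c$ enters the interior of $T$.

Let $U$ be the set of points whose $F$-trajectory enters the interior of $T$. It is open and contains $T$ and $\pm c$. By (F2), a non-repelling periodic orbit of $F|_J$ attracts a critical point, so it meets $T$. By (F2) again, almost every $F$-trajectory enters $T$, and hence $T_0$.

The endpoints of $T_0$ lie on the orbit of $c$. By the Collet--Eckmann condition, this orbit does not converge to a non-repelling periodic orbit. So (F2), applied to $H|_{T_0}$, shows that almost every point of $T_0$ enters $V$. By (F5), almost every $F$-trajectory is distributed according to the measure $\nu$ generated by $V$.
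\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
We may increase $a_0$. Let $a_1>a_0$ be large.

\emph{Endpoints of plateaus.} By symmetry, assume that $b=b^+(p/q)$, so $z=0$. By \eqref{eq:c} and \eqref{eq:H}, $H(c)=\mu c+O(1/a)<c$ and $s(H(c))\asymp a^{-\mu}$. Applying \eqref{eq:H} repeatedly, we get $H^n(c)\asymp a^{-\mu}$ for each fixed $n\ge2$. Since $\mu<1$,
\begin{equation}\label{eq:long}
\text{for each fixed } n\ge2,\quad H^n(c)>c\ \text{ for all large }a.
\end{equation}
In particular, for $a\ge a_1$ we may use Lemma~\ref{l:end}(ii), and Lemma~\ref{l:lap} with $D=[H(c),c]$ and $\hat c=c$. The fixed point $P\in D$ depends analytically on $a$.

At $a=a_1$, the trajectory of $H^2(c)$ decreases until it enters $D$. As $H$ is decreasing on $D$, either the entry point or its image is at most $P$. Thus $H^m(c)\le P$ at $a_1$ for some $m\ge2$. By \eqref{eq:long}, $H^m(c)>P$ for large $a$. So the analytic function $H^m(c)-P$ has a zero in $[a_1,\infty)$ and does not vanish identically. At this zero $c$ is not periodic, and it is the only critical point of $H$ in $T$. Hence $(H^m)''(c)\ne0$. Lemmas~\ref{l:rescale} and~\ref{l:end}(iii) finish this case.

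\emph{Irrational rotation numbers.} Let $b=b^+(\rho)$ with $\rho$ irrational. For $a\ge a_1$ condition \eqref{eq:big} holds. So Lemma~\ref{l:lap} applies to $H=F$, $D=[-c,c]$, $P=\fp$ and either critical point. We claim that for some $a\ge a_1$ a critical trajectory hits $\fp$.

Suppose not, and put $W_n=F^{n-2}(W)$ for $n\ge2$, with $W$ as in Lemma~\ref{l:core}. The endpoints of $W_n$ lie on the critical trajectories, so they are never equal to $\fp$. They depend continuously on $a$. Hence the position of $W_n$ relative to $\fp$ is the same for all $a\ge a_1$. As $a\to\infty$ we have $\fp\to0$ and, by Lemma~\ref{l:G}(iii), $W_n\to\Gamma_n$. Therefore, already for $a=a_1$, no $W_n$ contains $\fp$, and $W_n$ lies to the left of $\fp$ for a set of $n$ of density $\rho$. As $\rho$ is irrational, the sequence of sides is not eventually periodic.

Keep $a=a_1$. If $W_n$ met $W_m$ for some $n\ne m$, then $W_{n+j}$ and $W_{m+j}$ would lie on the same side for all $j\ge0$. So the $W_n$ are pairwise disjoint. By (F3), the trajectory of $F^2(c)\in W$ converges to a periodic orbit. This orbit is not $\{\fp\}$, because $\fp$ is repelling and is never hit. But then the sequence of sides is eventually periodic. This contradiction proves the claim.

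Take a parameter given by the claim, and let $\hat c$ be the last critical point on the trajectory that hits $\fp$. Then $F^m(\hat c)=\fp$ and $(F^m)''(\hat c)\ne0$ for some $m\ge1$. As $a\to\infty$, the point $F^m(\hat c)$ tends to $-b$, to $1-b$ or to an endpoint of $\Gamma_m$, while $\fp\to0$. So the analytic function $F^m(\hat c)-\fp$ does not vanish identically, and Lemma~\ref{l:rescale} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In Lemma~\ref{l:end} write $z=c+t/a$ with $t\le0$. By \eqref{eq:c} and \eqref{eq:H},
\[
a\big(H(c+v/a)-c\big)\to\phi_t(v)=\mu(v+e^{-v})+(1-\mu)t
\]
locally uniformly in $(v,t)$. As $t\to-\infty$ we have $\phi_t(0)\to-\infty$, while $\phi_t^2(0)$ and $\phi_t^3(0)$ tend to $+\infty$. Also $\phi_0(0)=\mu>0$. So there is $t_0<0$ such that, for all large $a$,
\[
H(c)<c<\min\{H^2(c),H^3(c)\}\ \text{ at }t=t_0,\qquad H(c)>c\ \text{ at }t=0 .
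\]

Fix such an $a$. Let $t_2\in(t_0,0)$ be the first parameter with $H(c)=c$. Just before $t_2$ we have $H^2(c)=H(c)+O((c-H(c))^2)<c$. So there is a first parameter $t_1\in(t_0,t_2)$ with $H^2(c)=c$. On $[t_0,t_1]$ the map $H$ has a fixed point $P\in(H(c),c)$, which is analytic in $t$.

The function $H^3(c)-P$ is positive at $t_0$, and at $t_1$ it equals $H(c)-P<0$. So it has an isolated zero in $(t_0,t_1)$, where $H(c)<c<H^2(c)$. As in the endpoint case, Lemmas~\ref{l:lap}, \ref{l:rescale} and~\ref{l:end}(iii) give global chaos for a positive measure set of $t\in(t_0,t_1)$. For these parameters $a\,d=az>ac+t_0\ge\log a-C$.
\end{proof}

\subsection{Topological entropy}
We now measure the topological chaos. Recall the numbers $\beta_q$ from \eqref{eq:beta}.

\begin{theorem}\label{thm:entropy}
For all $a>0$ and $b,\sigma\in(0,1)$ we have $h(\fabs)\le\log2$. Moreover:
\begin{enumerate}[\rm(a)]
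\item under the hypotheses of Theorem~\ref{thm:periodic}, $h(\fabs)=\log\beta_q$;
\item if $b$ is an endpoint of $B_{p/q}$ and $q\ge3$, then $h(\fabs)=\log\beta_q$ for all large $a$;
\item if $b=\frac{1-\sigma}{2-\sigma}$ or $b=\frac1{2-\sigma}$, then $h(\fabs)\le\frac12\log2$ for all large $a$, and $h(\fabs)\to\frac12\log2$ as $a\to\infty$;
\item if $b=b^+(\rho)$ with $\rho$ irrational, then $h(\fabs)\to\log2$ as $a\to\infty$.
\end{enumerate}
\end{theorem}

Thus the lower bound of \cite{BCFMP} is the eventual value of the entropy precisely on the closures of $B_{1/3}$ and $B_{2/3}$. At the thresholds the system is chaotic, but by (F1) it has no odd period greater than $1$. So the period-three argument of \cite{BCFMP} cannot reach them.

\begin{proof}
If $a\le4\lambda$, then $F$ is monotone. If $a>4\lambda$ and $|\fp|\ge c$, then $\fp$ is attracting, and hence globally attracting \cite{BCFMP}. In both cases the entropy is zero. Otherwise Lemma~\ref{l:core} gives $\Var(F^n|_J)\le2^n|J|$. This proves the first assertion.

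\emph{Upper bounds.} Write $v_n(I)=\Var(F^n|_I)$ and $V_n=v_n(J)$. In cases (a)--(c), with $b=b^+(p/q)$ in the last two, we claim that there are $\gamma\in(0,c]$ and $\alpha\ge1$ with
\begin{equation}\label{eq:cover}
F^{q-2}(W)\supset[-c,\gamma],\qquad v_n([\gamma,c])=O(\alpha^n).
\end{equation}
In case (a) take $\gamma=c$ and $\alpha=1$, and use \eqref{eq:return}. In cases (b) and (c) take $\gamma=H(c)=F^q(c)$ and $\alpha=2^{1/q}$. By \eqref{eq:other}, $F^q(-c)\to-(1-\mu)\ell<0$, which gives the inclusion. The variation bound holds because $[\gamma,c]\subset T$ and $F^q$ is unimodal on $T$.

The three laps of $F|_J$ are mapped onto $[F^2(c),F(-c)]$, $J$ and $[F(c),F^2(-c)]$. Therefore $V_{n+1}=2V_n-v_n(W)$. Since $F$ maps $[-c,c]$ homeomorphically onto $J$, \eqref{eq:cover} gives
\[
v_n(W)\ge v_{n-q+2}([-c,\gamma])=V_{n-q+1}-O(\alpha^n).
\]
Put $\Delta_n=V_n-V_{n-1}-\dots-V_{n-q+1}$. Then
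\[
\Delta_{n+1}-\Delta_n=V_{n+1}-2V_n+V_{n-q+1}\le C\alpha^n .
\]
Hence $V_n\le V_{n-1}+\dots+V_{n-q+1}+C'n\alpha^n$. By induction, $V_n=O(x^n)$ for every $x>\max\{\beta_q,\alpha\}$. By (F1), $h\le\log\max\{\beta_q,\alpha\}$. As $\beta_2=1$ and $\beta_q>2^{1/q}$ for $q\ge3$, this gives the upper bounds in (a)--(c).

\emph{Lower bounds.} In case (a), a chain of length $q-1$ was found in the proof of Theorem~\ref{thm:periodic}.

In cases (b) and (d) there are distinct points $y_0=0,y_1,\dots,y_{n-1}$ of $(-b,1-b)$ with $G(y_j)=y_{j-1}$. In case (b) we take $n=q-1$ and all the $z_k$ except $z_{-p}=-b$. In case (d), Lemma~\ref{l:G}(iii) allows any $n$. Let $A_j$ be the interval with center $y_j$ and radius $\varepsilon(2/\lambda)^j$. For small $\varepsilon$ these intervals are disjoint and lie in $(-b+2\varepsilon,1-b-2\varepsilon)$. For $j\ge1$, $G(A_j)$ is the concentric double of $A_{j-1}$. Also $F(\varepsilon)\to-b+\lambda\varepsilon$ and $F(-\varepsilon)\to1-b-\lambda\varepsilon$. So for large $a$ the $A_j$ form a chain for $F$, and $h\ge\log\beta_{n+1}$. This proves (b) and (d).

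In case (c), fix $n$ and let $H=F^2$. By \eqref{eq:long} and Lemma~\ref{l:end}(ii), for large $a$ we have
\[
H(c)<c<H^{n+1}(c)<\dots<H^2(c).
\]
The intermediate value theorem gives points $y_0=c$ and $y_j\in(y_{j-1},H^{n+1-j}(c))$ with $H(y_j)=y_{j-1}$, for $1\le j\le n-1$. The intervals $A_0=[H(c),c]$ and $A_j=[y_{j-1},y_j]$ form a chain of length $n$ for $H$. Thus $2h(\fabs)\ge\log\beta_{n+1}$. Since $n$ is arbitrary, (c) follows.
\end{proof}

Together with the period-two theorem of \cite{BCFMP}, Theorems~\ref{thm:periodic}, \ref{thm:chaos} and~\ref{thm:entropy} give two exact criteria.

\begin{corollary}
Let $\sigma,b\in(0,1)$.
\begin{enumerate}[\rm(i)]
\item The map $\fabs$ is Li-Yorke chaotic for all large $a$ if and only if $b\notin(\frac{1-\sigma}{2-\sigma},\frac1{2-\sigma})$.
\item The map $\fabs$ is predictable for all large $a$ if and only if $b\notin K$. Otherwise it is observably chaotic for a positive measure set of $a$ in every half-line.
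\end{enumerate}
\end{corollary}

\section{Conclusions}

The interval found in \cite{BCFMP} is the largest step of a devil's staircase. On each of the other steps, Li-Yorke chaos persists at large intensity of choice, but almost every population converges to a cycle. The period of this cycle determines the entropy exactly. For a fixed game, chaos remains observable at arbitrarily large intensity precisely when the game belongs to the zero-dimensional set $K$.

Two finer questions remain open. When the rotation number is irrational, our proof controls only one critical point. It gives chaos for a positive measure set of initial states, and we do not know whether it can always be made global. Also, for a given large $a$, we have shown that the set of observably chaotic games has measure that is positive and $O((\log a)^3/a)$, but we have not determined its exact order.

\end{document}
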